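# Exact Solution for the Multidimensional Spectroscopy of a Heavy Impurity in Ultracold Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the multi-pulse Ramsey response of a static impurity with contact interaction in a Fermi gas, at any nonzero temperature and any finite scattering length. A pathway with any number of spin flips equals a product of closed-form amplitudes and exponentials, times an explicit convergent series that tends to one for long delays. The solution determines the mixing-time dynamics of the two-dimensional spectrum, previously described by numerical fits. After phase cycling, every discrete decay rate is an integer multiple of $\pi k_BT^\circ$, whatever the interaction. We obtain the amplitudes of the diagonal and cross-peaks and sum them in closed form at low temperature. At late mixing times, the exponential damping of these amplitudes gives way to power laws, which we also calculate.

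## I. INTRODUCTION

Multidimensional (MD) spectroscopy records a response as a function of several pulse delays. Its cross-peaks show how resonances are correlated, and their evolution shows how the correlations are lost. A heavy impurity in a Fermi gas is a natural setting for such measurements. Its resonances are Fermi-edge singularities [1–3], and its Ramsey and spin-echo signals have now been measured in a Li–Cs mixture [4].

Wang [5] introduced MD Ramsey spectroscopy for this system and evaluated it numerically with the functional determinant approach (FDA). That work found cross-peaks between the attractive and repulsive singularities and fitted their mixing-time dependence by damped oscillations. It gave no formula for the amplitudes or the lifetimes. Lindoy, Chang, and Reichman [6] made a related numerical study for semiconductors. For mobile impurities, an approximate theory attributes the damping of the beats to the width of the repulsive polaron [7].

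Earlier analytical results are of two kinds. Multiple switchings have been treated with an energy-independent phase shift [8,9], which leaves cutoff-dependent amplitudes and omits the band bottom. Toeplitz methods keep the energy dependence. They give the Ramsey and echo decay rates [3] and the long-time core-hole propagator of the Falicov–Kimball model [10]. For a single time interval, the Geronimo–Case–Borodin–Okounkov identity and its relatives turn such asymptotics into exact formulas [11,12]. To our knowledge, no such formula was available for a pulse sequence, which poses a matrix problem.

Here we show that this matrix problem has an explicit triangular factorization when the spin flips are ordered in real time. The result is an exact formula for any number of flips, including the bound state and the band bottom. The proof uses integrable kernels [13], contour deformation [14], and a variational formula for determinants [15].

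Section II defines the model and states the solution. Section III applies it to two-dimensional (2D) spectroscopy, and Sec. IV concludes. The proofs are in the appendices.

## II. FORMALISM

We set $\hbar=2m=1$, $\beta=1/k_BT^\circ$, and $\kappa=1/a$, with $0<\beta<\infty$ and $0<|a|<\infty$. The pseudospin states $\downarrow,\uparrow$ are labeled $\sigma=0,1$. In the $s$ wave, $h_\sigma=-\partial_r^2$ acts on $L^2(0,\infty)$, with $\psi(0)=0$ for $h_0$ and $\psi'(0)=-\kappa\psi(0)$ for $h_1$. For $a>0$, $h_1$ has a bound state at $\epsilon_b=-E_b=-\kappa^2$. We omit the phases due to the bare spin splitting.

A pathway consists of a ket history and a bra history of the spin, both starting in $\downarrow$. The FDA gives its response as [2,5]

$$S=\det[1+n(R-1)],\qquad R=U_{\rm bra}^\dagger U_{\rm ket},\qquad n=\frac1{e^{\beta(h_0-\mu)}+1},\tag{1}$$

where the $U$ are single-particle propagators. We count the detection as a last flip that makes the two spins equal.

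Let the flips occur at $t_1<\dots<t_N$, with $N$ even. After flip $m$ the ket and bra spins are $\sigma_m$ and $\sigma'_m$. Put $\theta_m=1$ for a ket flip and $\theta_m=0$ for a bra flip, and define

$$q_m=\sigma_m-\sigma_m',\qquad e_m=q_m-q_{m-1},\qquad \nu_m=(1-e_m)/2 .$$

The interval $[t_m,t_{m+1}]$ is a *coherence interval* for odd $m$, where $q_m=\pm1$. It is a *mixing interval* for even $m$, where $q_m=0$.

For complex energy $z$, let $k=\sqrt z$ be the principal root and $n(z)$ the Fermi function. We define

$$D_\pm=\kappa\pm ik,\qquad s=\frac{D_-}{D_+}=e^{2i\delta},\qquad \varphi_q=1-n+ns^q,\qquad \ell_m^\pm=-2ik\,e_mD_\pm^{\nu_m-1},$$

$$\Phi_q(z)=\exp\int_0^\infty\frac{d\epsilon}{2\pi i}\frac{\ln\varphi_q(\epsilon)}{\epsilon-z},\qquad d_m=\frac{\Phi_{q_{m-1}}}{\Phi_{q_m}} .$$

Here $\delta=-\arctan ka$ is the phase shift, and the logarithm is principal.

Each interval is assigned two outgoing rays from $z=0$, one slightly below and one slightly above the positive axis. The coherence rays lie closest to the axis. Beyond them come the mixing rays, in order of increasing $m$ below and decreasing $m$ above. Every contour carries a rank-one $N\times N$ matrix $V(z)$ with the following nonzero entries.

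(i) For a coherence interval, with $q=q_m$, $v_{1}=-2ik/(\kappa^2+z)$, and $v_{-1}=2ik$,

$$V_{m+1,m}=\frac{(\theta_m-n)v_q}{\varphi_q}\ \ \text{(below)},\qquad V_{m,m+1}=\frac{(1-\theta_m-n)v_{-q}}{\varphi_q}\ \ \text{(above)}.\tag{2}$$

(ii) For a mixing interval, with $\sigma=\sigma_m$,

$$\begin{aligned}V_{jl}&=s^{\sigma}D_-^{-\nu_j}(\theta_l-n)\ell_l^-,&& j\in\{m+1,m+2\},\ l\le m&&\text{(below)},\\ V_{jl}&=s^{-\sigma}D_+^{-\nu_j}(1-\theta_j-n)\ell_l^+,&& j\in\{m-1,m\},\ l>m&&\text{(above)}.\end{aligned}\tag{3}$$

(iii) For $a>0$, follow the closed time path forward along the ket and back along the bra. Each $\uparrow$ stretch, from flip $l$ to flip $j$, adds a small clockwise circle around $\epsilon_b$ with $V_{jl}=2\kappa/(z-\epsilon_b)$.

On the union $\Gamma$ of these contours, set $W_{jl}=V_{jl}\,e^{iz(t_l-t_j)}d_l/d_j$ and write $W=fg^{\mathsf T}$ with column vectors $f,g$. Define

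$$K(z,w)=\frac{g^{\mathsf T}(z)f(w)}{2\pi i(w-z)},\qquad \mathcal D=\sum_{P\ge0}\frac{(-1)^P}{P!}\int_{\Gamma^P}\det[K(z_j,z_l)]\,d^Pz .\tag{4}$$

The kernel vanishes when $z$ and $w$ lie on the same contour. It is Hilbert–Schmidt (Appendix B), so the series converges to the regularized determinant $\det_2(1-K)$.

**Theorem 1.** *For all $t_1<\dots<t_N$,*

$$S=\mathcal D\prod_{m\ \rm odd}Z_m\,e^{-i\Omega_{q_m}(t_{m+1}-t_m)},\qquad \Omega_q=\frac{i}{2\pi}\int_0^\infty\ln\varphi_q\,d\epsilon ,\tag{5}$$

$$\ln Z_m=\frac{q}{2\pi i}\int_0^\infty\ln\varphi_q\;d\ln D_\pm+\frac1{8\pi^2}\iint_{\mathbb R^2}\left[\frac{\ln\varphi_q(\epsilon)-\ln\varphi_q(\epsilon')}{\epsilon-\epsilon'}\right]^2d\epsilon\,d\epsilon' .\tag{6}$$

*In Eq. (6), $q=q_m$, $\varphi_q=1$ for $\epsilon<0$, and $D_+$ or $D_-$ applies when $\theta_m=1$ or $0$, respectively. If every interval is at least $L$ long, then $\mathcal D=1+O(1/L)$.*

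## III. RESULTS

### A. Spin-echo and exchange-spectroscopy responses

The phase-cycled exchange spectrum of Ref. [5] is

$$\mathcal A(\omega_\tau,T,\omega_t)=\frac1{2\pi^2}\int_0^\infty\!\!\int_0^\infty e^{i\omega_\tau\tau-i\omega_tt}\,(S_1+S_2)\,d\tau\,dt .$$

The two pathways have $R=e^{ih_0\tau}e^{ih_\sigma T}e^{ih_1t}e^{-ih_0t}e^{-ih_\sigma T}e^{-ih_1\tau}$, with $\sigma=1$ for $S_1$ and $\sigma=0$ for $S_2$. Their flips occur at $0,\tau,\tau+T,\tau+T+t$, with $e=(1,-1,-1,1)$ and $(\theta_1,\theta_2,\theta_3)=(1,1-\sigma,\sigma)$. The value of $\theta_4$ does not enter.

With $\Omega=\Omega_1$ and $Z=Z_1$, Theorem 1 gives

$$S_2=|Z|^2e^{-i\Omega\tau+i\Omega^*t}\,\mathcal D_2,\qquad S_1=\Upsilon|Z|^2e^{-i\Omega\tau+i\Omega^*t}\,\mathcal D_1,\tag{7}$$

where $\ln\Upsilon=\pi^{-1}\int_0^\infty\ln\varphi_{-1}\,\delta'(\epsilon)\,d\epsilon$. The formula for $S_2$ also holds at $T=0$ (Appendix B), where it is the 2D spin-echo response. The rate $-\operatorname{Im}\Omega>0$ is the known thermal decoherence rate [3].

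### B. Phase cycling and the mixing time

We now take $\mu>0$ and turn the two mixing rays onto the imaginary axis. The weights (3) have no denominator $\varphi_q$, so the only poles crossed are the Matsubara points $\mu\pm i\pi(2p+1)/\beta$, $p\ge0$. Terms of Eq. (4) with a variable on the imaginary axis contain a continuum of decay rates. We call their sum the *band-edge part*.

**Theorem 2.** *For any $T_0>0$, each of $\mathcal D_1$ and $\mathcal D_2$ has the form*

$$\sum_{j=-1}^{1}\sum_{l\ge0}c_{jl}(\tau,t)\,e^{ij(\mu+E_b)T}\,e^{-(2l+|j|)\pi T/\beta}+\mathcal E(\tau,T,t).\tag{8}$$

*The series converges absolutely and uniformly for $\tau,t>0$ and $T\ge T_0$. In the same range the band-edge part obeys $|\mathcal E|\le C/T$. Terms with $j\neq0$ occur only in $\mathcal D_1$ and only for $a>0$.*

The prefactors in Eq. (7) are integrable, so $\mathcal A$ has the same expansion at all real frequencies. The leading discrete beat has frequency $\mu+E_b$ and lifetime $\beta/\pi$. The leading nonoscillating relaxation has lifetime $\beta/2\pi$. Neither lifetime depends on $a$, and no low-temperature approximation is involved.

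### C. Diagonal and cross-peaks

We label the resonances by the bound-state occupation $x$. The resonance $x=0$ has complex energy $E_0=\Omega$. It is the repulsive singularity for $a>0$ and the attractive one for $a<0$.

For $a>0$, let $\zeta$ be the zero of $\varphi_1$ that solves $\zeta=\mu+i[\pi+2\delta(\zeta)]/\beta$. We assume it is a simple zero in the first quadrant, which holds at low temperature by contraction. Its residue, paired with the bound state, gives the attractive resonance $x=1$. This has energy $E_1=\Omega+\epsilon_b-\zeta$ and weight $Z\varrho$, where

$$\varrho=-\frac{4i\kappa\sqrt\zeta}{s(\zeta)[\beta-2i\delta'(\zeta)](\zeta-\epsilon_b)^2}\,\frac{\Phi_1(\zeta)^2}{\Phi_1(\epsilon_b)^2}.\tag{9}$$

Move the coherence rays past $\zeta$ and $\zeta^*$. We define the peak amplitude $\mathcal R_{xy}(T)$ as the coefficient of $e^{-iE_x\tau+iE_y^*t}$ in the resulting expansion of $S_1+S_2$. With $j=x-y$, Appendix C gives

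$$\mathcal R_{xy}=|Z|^2\varrho^x\varrho^{*y}\left[\mathcal C_0^{(0)}+\Upsilon B_{xy}\,\mathcal C_j^{(1)}\right],\tag{10}$$

$$\mathcal C^{(\sigma)}_J=\sum_{H-P=J}\frac1{P!H!}\int\frac{\Delta(z)^2\Delta(w)^2}{\prod(z-w)^2}\prod^{P}\big[\varpi_\sigma\rho\,e^{-izT}dz\big]\prod^{H}\big[\varpi_{1-\sigma}\rho^{-1}e^{iwT}dw\big].\tag{11}$$

Here $\Delta$ is the Vandermonde product, and

$$\varpi_0=\frac{k(1-n)}{\pi D_-},\qquad\varpi_1=-\frac{kn}{\pi D_+},\qquad \rho=\Xi\,\frac{(z-\zeta)^x(z-\epsilon_b)^{(2\sigma-1)j}}{(z-\zeta^*)^y},\qquad\Xi=\Phi_1\Phi_{-1},$$

$$B_{00}=1,\quad B_{11}=-s(\zeta)^*,\quad B_{10}=(\zeta-\epsilon_b)\,\Xi(\epsilon_b)e^{iE_bT},\quad B_{01}=[s(\zeta)B_{10}]^* .$$

Each $z$ integral runs along the negative imaginary axis and adds $-2\pi i$ times the lower Matsubara residues. Each $w$ integral runs along the positive imaginary axis and adds $2\pi i$ times the upper ones.

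**Theorem 3.** *Let $\alpha_x=x+\delta(\mu)/\pi$. As $\beta\to\infty$ at fixed $a$, $\mu>0$, and $T/\beta>0$,*

$$\frac{\mathcal R_{xy}}{|Z|^2\varrho^x\varrho^{*y}}=\left(1-e^{-2\pi T/\beta}\right)^{\alpha_x\alpha_y}\left[1+e^{-i\pi\alpha_x\alpha_y}\,e^{ij(\mu+E_b)T-|j|\pi T/\beta}\right]+o(1).\tag{12}$$

Equation (12) has no adjustable parameter. Its power-law factor has the Coulomb-gas form of Refs. [8,9], here derived from the microscopic model with its normalization. In this limit the leading beat coefficient of a cross-peak has the same modulus as its plateau. The plateau comes entirely from $S_2$, so it does not signal population transfer between the resonances.

At fixed temperature, the band-edge parts dominate the approach to the plateau as $T\to\infty$. With $n_0=n(0)$, they are

$$\begin{aligned}\mathcal C_0^{\rm edge}&=\frac{n_0(1-n_0)a^2}{8\pi T}+O(T^{-3/2}),\\ \mathcal C_1^{\rm edge}&=\frac{(1-n_0)\,a\,e^{3\pi i/4}}{2\sqrt\pi\,\rho(0)\,T^{3/2}}+O(T^{-2}),\qquad \mathcal C_{-1}^{\rm edge}=-\frac{n_0\,a\,\rho(0)\,e^{-3\pi i/4}}{2\sqrt\pi\,T^{3/2}}+O(T^{-2}).\end{aligned}\tag{13}$$

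For $x=y=0$, $\mathcal C_0$ is the limit of $\mathcal D$ as $\tau,t\to\infty$. The orders $1/L$ and $1/T$ in Theorems 1 and 2 are therefore optimal.

The two cross-peaks have different tails. The amplitude $\mathcal R_{01}$, for repulsive absorption and attractive emission, develops a $T^{-3/2}$ beat at frequency $E_b$. At low temperature its size relative to the plateau is $(1+E_b/\mu)/[2\sqrt\pi(E_bT)^{3/2}]$. In $\mathcal R_{10}$ this tail is smaller by $e^{-\beta\mu}$. These statements concern the peak amplitudes. The spectrum at a real frequency also contains the wings of other features.

### D. Comparison with numerical fits

Reference [5] works at $k_BT^\circ=0.03E_F$. The resonance energies in its 2022 arXiv version correspond to $1/(k_Fa)=\pm0.5$. The printed $k_Fa=\pm0.5$ would give $\operatorname{Re}E_0=\pm0.10E_F$ and a splitting of $5E_F$. We therefore insert $k_Fa=\pm2$ and $\mu\simeq E_F$. The units below are $E_F$ and $1/E_F$.

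| Quantity | Expression | Value | Ref. [5] |
|---|---|---|---|
| $\operatorname{Re}E_0$ | $-\pi^{-1}\int_0^\mu\delta\,d\epsilon$ | $\pm0.281$ | $\pm0.28$ |
| $\operatorname{Re}E_1$ | $\operatorname{Re}E_0-\mu-E_b$ | $-0.969$ | $-0.98$ |
| Lifetime of $E_0$ | $\beta/(\pi\alpha_0^2)$ | 85 | 80 |
| Lifetime of $E_1$ | $\beta/(\pi\alpha_1^2)$ | 25 | 30 |
| Phase-cycled relaxation time | $\beta/2\pi$ | 5.3 | 5 |
| Phase-cycled beat lifetime | $\beta/\pi$ | 10.6 | 10 |

The first four rows use known low-temperature expressions [2,3]. The last two follow from Theorem 2.

## IV. CONCLUSION

We have obtained an exact formula for Ramsey pathways with any number of distinct flip times. It explains the fitted lifetimes of the phase-cycled 2D spectrum as Matsubara times, fixes the peak amplitudes, and predicts their late-time tails. Because the beat lifetime is $\hbar/(\pi k_BT^\circ)$ at every coupling, it could serve as a thermometer that needs no calibration of $a$.

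The proof assumes a static impurity and instantaneous pulses. It does not cover exact unitarity or strictly zero temperature. Among pathways in which bra and ket flip simultaneously, we have treated only the 2D spin echo.

## APPENDIX A: PROOF OF THE EXACT FORMULA

The resolvents of $h_0$ and $h_1$ differ by rank one. Hence $F(h_1)-F(h_0)$ is trace class for every smooth, rapidly decaying $F$, and depends continuously on $F$ [16]. Applying this to one propagator at a time shows that $n(R-1)$ is trace class and continuous in the flip times.

Replace $n$ by $\lambda n$ with $0\le\lambda\le1$, still writing $n$. A dot denotes $\partial_\lambda$, and $\varphi^{(m)}=\varphi_{q_m}$. On the positive axis, $\varphi_q$ lies on the chord from $1$ to $s^q\ne-1$ and tends to $1$ at both ends. A thin sector around the axis is thus free of zeros and poles for all $\lambda$, and we place the rays there. Both sides of Eq. (5) are real-analytic in $\lambda$, so it suffices to treat small $\lambda$.

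At $\lambda=0$, $V_{jl}\neq0$ only if $l$ precedes $j$ on the closed time path. Then $K$ is nilpotent and both sides equal $1$. It remains to compare their logarithmic derivatives.

### 1. Triangular form

Given $\phi\in L^2$, solve $[1+n(R-1)]\psi=\phi$ and put $\chi=R\psi$. Propagate $\psi$ along the ket and $\chi$ along the bra. The two functions coincide after the last flip.

To a wave function $\psi$ at time $t'$ we attach

$$F(z)=e^{izt'}\int_0^\infty e^{i\hat kr}\psi(r)\,dr,\qquad \hat k^2=z,\quad\operatorname{Im}\hat k>0 .$$

The function $D=\kappa+i\hat k$ has boundary values $D_\pm$ on the positive axis. The jump $[\![F/D^\sigma]\!]$ across this axis is the projection on a scattering state of $h_\sigma$, so it is conserved under $h_\sigma$. For $a>0$, $F(\epsilon_b)$ is likewise conserved under $h_1$.

Call the conserved jumps after flip $m$ $\hat\psi_m$ and $\hat\chi_m$, and let $\hat\phi$ be the initial jump for $\phi$. Let $F_m$ belong to the branch that flips at $t_m$, and set $X_m=F_m/D^{\nu_m}$. Define

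$$\xi_m=D_-^{\sigma_m}\hat\psi_m-D_-^{\sigma'_m}\hat\chi_m,\qquad \eta_m=(1-n)D_+^{\sigma_m}\hat\psi_m+nD_+^{\sigma'_m}\hat\chi_m ,$$

so that $\xi_N=0$ and $\eta_0=\hat\phi$. The relations $D_-^\sigma[\![F/D^\sigma]\!]=s^\sigma F^+-F^-$ and $D_+^\sigma[\![F/D^\sigma]\!]=F^+-s^{-\sigma}F^-$ give

$$\xi_m=-\sum_{l>m}\ell_l^+X_l^+,\qquad \eta_m=\hat\phi+\sum_{l\le m}(\theta_l-n)\ell_l^-X_l^- .\tag{A1}$$

Eliminating the branch that does not flip between $\xi_m$ and $\eta_{m-1}$ gives

$$s^{\sigma_{m-1}}\eta_{m-1}=s^{\nu_m}\varphi^{(m)}F_m^+-\varphi^{(m-1)}F_m^-+b_m\xi_m ,$$

where $b_m=-ns^{q_{m-1}}$ for a ket flip and $b_m=1-n$ for a bra flip. With $r_m=s^{\sigma_{m-1}}D_-^{-\nu_m}$, this reads

$$\mathcal UX^+-\mathcal LX^-=r\hat\phi .\tag{A2}$$

The matrices are triangular:

$$\begin{aligned}\mathcal U_{mm}&=\varphi^{(m)},&\mathcal U_{ml}&=-D_-^{-\nu_m}b_m\ell^+_l&&(l>m),\\ \mathcal L_{mm}&=\varphi^{(m-1)},&\mathcal L_{ml}&=r_m(\theta_l-n)\ell_l^-&&(l<m).\end{aligned}$$

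Substitution, using $D_-^{-\nu_m}\ell_m^+=s^{e_m}-1$, verifies

$$\varphi^{(m)}+D_-^{-\nu_m}b_m\ell_m^+=s^{\sigma'_{m-1}-\sigma'_m}\varphi^{(m-1)},\tag{A3}$$

$$1-r_m(\theta_m-n)\ell_m^-=s^{\sigma_{m-1}-\sigma_m}\varphi^{(m)}\qquad(m\text{ odd}).\tag{A4}$$

We need three further facts.

(a) Divide each row of $\mathcal L$ and $\mathcal U$ by its diagonal entry, obtaining $L^0$ and $U^0$. Then

$$L^0=\prod_{\rm below}(1+V),\qquad U^0=\prod_{\rm above}(1-V),\tag{A5}$$

with the rays nearest the axis on the left. To check this, multiply on the left by the inverse coherence factors. This is one row operation in each pair $(m,m+1)$ with $m$ odd. By Eqs. (A4) and (A3), respectively, the results are $1+\sum V$ and $1-\sum V$, summed over the weights (3). Products of two mixing weights vanish in the stated order.

(b) Back substitution with Eq. (A3) gives the row vector $u^{\mathsf T}=\ell^{+\mathsf T}\mathcal U^{-1}$:

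$$u_m=\frac{s^{-\sigma'_{m-1}}\ell_m^+}{\varphi^{(m)}\varphi^{(m-1)}},\qquad u_mr_m=\partial_n\ln\frac{\varphi^{(m)}}{\varphi^{(m-1)}},\qquad u^{\mathsf T}r=0 .\tag{A6}$$

(c) We have

$$\dot{\mathcal U}\mathcal U^{-1}-\dot{\mathcal L}\mathcal L^{-1}=\dot n\,ru^{\mathsf T}.\tag{A7}$$

Indeed, at fixed energy the $2N$ numbers $X_m^\pm$ are subject to $N-1$ conservation laws, none involving $n$. On this subspace Eq. (A2) is an identity in $n$, with $\hat\phi=\hat\psi_0+n\,\ell^{+\mathsf T}X^+$. Differentiate it and then impose $\hat\phi=0$. The remaining subspace has dimension at least $N$, and the map to $\mathcal UX^+=\mathcal LX^-$ is injective. This vector therefore takes every value in $\mathbb C^N$, which proves Eq. (A7).

### 2. Variation of $\mathcal D$

Solve $(1-K)\tilde g^{\mathsf T}=g^{\mathsf T}$ and set

$$Y(z)=1+\int_\Gamma\frac{f(w)\tilde g^{\mathsf T}(w)}{2\pi i(w-z)}\,dw .$$

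Then $\tilde g^{\mathsf T}=g^{\mathsf T}Y$ and $Y_+=(1+W)Y_-$, where $+$ is the left side of the contour.

At the origin $f,g=O(|z|^{1/4})$, so the Cauchy–Schwarz inequality gives $Y=O(|z|^{-1/4})$. Iterating this bound in the integral shows that $Y$ is bounded and $Y'=O(|z|^{-1/2})$. At infinity, $Y=1+O(z^{-1})$ and $Y'=O(z^{-2})$. These bounds hold up to the rays, because the rays can be turned slightly. Liouville's theorem gives $\det Y=1$.

With $M=Y'Y^{-1}$, the variational formula [13,15] is

$$\partial_\lambda\ln\mathcal D=\int_\Gamma\frac{dz}{2\pi i}\operatorname{tr}(M\dot W).\tag{A8}$$

To derive it, first multiply $W$ by a small constant. Differentiating $-\sum_{P\ge2}\operatorname{Tr}K^P/P$ gives $-\int\operatorname{tr}[\dot W(z)\mathcal K(z,z)]\,dz$, where

$$\mathcal K(z,w)=\sum_{P\ge1}\int\frac{W(z_1)\cdots W(z_P)\,d^Pz}{(2\pi i)^{P+1}(z_1-z)(z_2-z_1)\cdots(w-z_P)} .$$

The matrix $1+2\pi i(w-z)\mathcal K$ is bounded in $z$, has the jumps of $Y$, and equals $1$ at $z=w$. It is therefore $Y(z)Y(w)^{-1}$, so $\mathcal K(z,z)=-M/2\pi i$. Analytic continuation in the constant gives Eq. (A8).

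Now split $\dot W=\dot W|_d+[W,\Lambda]$, where $\Lambda=\operatorname{diag}(\dot d_m/d_m)$. The first part vanishes on the circles and is proportional to $\dot n$ on the rays, so the rays can be collapsed onto the positive axis. Terms containing $W'$ drop out, being traces of strictly triangular matrices. By Eq. (A5), the remaining terms sum to

$$\operatorname{tr}\big[M\big(\dot{\tilde L}\tilde L^{-1}-\dot{\tilde U}\tilde U^{-1}\big)\big]_{d\ \rm fixed},$$

where $\tilde L$ and $\tilde U$ are the products (A5) with $W$ in place of $V$.

For the second part, $\operatorname{tr}(M[W,\Lambda])=-\operatorname{tr}[(M_+-M_-)\Lambda]$. By Cauchy's theorem, the jumps of $\operatorname{tr}(M\Lambda)$ across $\Gamma$ and the positive axis integrate to zero. This part therefore contributes, on the positive axis,

$$\operatorname{tr}[M(\Lambda_+-\Lambda_-)]=-\sum_mM_{mm}\,\partial_\lambda\ln\frac{\varphi^{(m)}}{\varphi^{(m-1)}} .$$

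Define the diagonal matrix $\mathcal G_m=e^{i\epsilon t_m}\varphi^{(m)}d_m^+=e^{i\epsilon t_m}\varphi^{(m-1)}d_m^-$. Adding the two parts and using Eq. (A7), we find

$$\partial_\lambda\ln\mathcal D=-\int_0^\infty\frac{d\epsilon}{2\pi i}\,\dot n\,u^{\mathsf T}\mathcal GM\mathcal G^{-1}r .\tag{A9}$$

### 3. Variation of $S$

Outside all rays and circles, put $\mathcal Y=\operatorname{diag}(e^{izt_m}d_m)\,Y$. Continue $\mathcal Y$ analytically up to the positive axis and into the circles. By Eq. (A5),

$$\mathcal U\mathcal Y_+=\mathcal L\mathcal Y_-=\mathcal GY\equiv\Psi .$$

For an $\uparrow$ stretch from $l$ to $j$, conservation of $F(\epsilon_b)$ means $\operatorname{Res}X_j=2\kappa X_l(\epsilon_b)$. The circles impose the same pole structure on $\mathcal Y$, so $\mathcal Y^{-1}X$ is regular at $\epsilon_b$.

Between each ray and the axis, $W_{jl}=O(|k|^{\nu_l-\nu_j})$ at infinity. Hence $\mathcal Y^{-1}\operatorname{diag}(e^{izt_m}D^{-\nu_m})$ is bounded away from $\epsilon_b$. It follows that $\mathcal Y^{-1}X$ lies in the Hardy space $H^2$ of the variable $\hat k$ and is the Cauchy integral of its jump. By Eq. (A2), this jump is $\Psi^{-1}r\hat\phi$.

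The transform of $(R-1)\psi$ is $-\xi_0=\ell^{+\mathsf T}X^+$. Thus $Q=(R-1)[1+n(R-1)]^{-1}$ has the kernel

$$Q(\epsilon,\epsilon')=\frac{u^{\mathsf T}(\epsilon)\Psi(\epsilon)\Psi(\epsilon')^{-1}r(\epsilon')}{2\pi i(\epsilon'-\epsilon)} .$$

It is continuous for positive energies because $u^{\mathsf T}r=0$, and the normalization of the transform does not affect its diagonal. Evaluating $\partial_\lambda\ln S=\operatorname{Tr}(\dot nQ)$ on the diagonal and subtracting Eq. (A9) cancels the unknown matrix $M$:

$$\partial_\lambda\ln\frac S{\mathcal D}=\sum_{m\ \rm odd}\int_0^\infty\frac{d\epsilon}{2\pi i}\,\big(\partial_\lambda\ln\varphi_{q_m}\big)\,\partial_\epsilon\ln\frac{r_m\mathcal G_{m+1}}{r_{m+1}\mathcal G_m}.$$

Here we used Eq. (A6). With $q=q_m$, the last ratio is $e^{i\epsilon(t_{m+1}-t_m)}D_\pm^q\,\Phi_q^+\Phi_q^-$, with the sign stated in Theorem 1.

The first two factors do not depend on $\lambda$. They give $\Omega_q$ and the first term of Eq. (6). For the rest, $\partial_\epsilon\ln(\Phi_q^+\Phi_q^-)=i|\partial_\epsilon|\ln\varphi_q$, and the Fourier multiplier $|\partial_\epsilon|$ is symmetric. Integration in $\lambda$ gives $(4\pi)^{-1}\int\ln\varphi_q\,|\partial_\epsilon|\ln\varphi_q$, which is the double integral in Eq. (6). This proves Eq. (5).

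## APPENDIX B: UNIFORM ESTIMATES

On the rays of an interval of length $L$, $|W|\le C|z|^{1/2}e^{-cL|z|}$. We divide this bound equally between $f$ and $g$. Distinct rays satisfy $|z-w|\ge c(|z|+|w|)$. If either of two rays is damped in this way, the squared Hilbert–Schmidt norm of the block joining them is at most

$$C\int_0^\infty\!\!\int_0^\infty\frac{\sqrt{xy}\,e^{-cLx}}{(x+y)^2}\,dx\,dy=\frac{\pi C}{2cL}.\tag{B1}$$

By the residue theorem, each circle can be replaced by a point mass of bounded modulus. These masses do not couple to one another. Their squared coupling to a ray is always finite, and is $O(L^{-3/2})$ if the ray is damped. Therefore $\|K\|_2^2=O(1/L)$. Since $\det_2(1-K)=1+O(\|K\|_2^2)$, Theorem 1 is complete.

For $S_2$, the upper mixing weight is proportional to $n$ and remains damped at $T=0$. Only one ray is then undamped, and dominated convergence extends Eq. (7) to the spin echo.

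To prove Theorem 2, note that one ray of each coherence interval has a weight proportional to $n$. Rays of different coherence intervals are not coupled. Every nonzero block between rays thus has a side that is damped independently of $\tau$ and $t$.

Turning the mixing rays leaves each $\operatorname{Tr}K^P$ with $P\ge2$ unchanged, and hence also $\mathcal D$. It creates Matsubara point masses of size at most $C(1+p)^{1/2}e^{-(2p+1)\pi T/\beta}$.

First delete the imaginary rays. At fixed oscillating phases, the determinant is analytic in $e^{-\pi T/\beta}$ in the unit disk. It is bounded on smaller disks uniformly in $\tau,t$, so Cauchy's estimates give uniform convergence.

Regard $W_{jl}$ as a line from flip $l$ to flip $j$. Every closed cycle crosses the mixing interval equally often in both directions. Bound-state lines cross it only in $S_1$, at most once in each direction. If $j$ is their net number of crossings, a term has $j$ more upper than lower Matsubara points. Its phase is then $e^{ij(\mu+E_b)T}$. Its decay rate is $\pi/\beta$ times a sum of positive odd integers with the parity of $j$. This gives the series in Eq. (8).

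Now restore the blocks that involve an imaginary ray, multiplied by a parameter $\varepsilon$. By Eq. (B1), their norm is $O(|\varepsilon|T^{-1/2})$. The determinant is entire in $\varepsilon$ and uniformly bounded for $|\varepsilon|\le2\sqrt{T/T_0}$. It has no linear term, because a cycle must both enter and leave such a ray. Cauchy's estimates give $|\mathcal E|\le C/T$.

## APPENDIX C: PEAK AMPLITUDES

### 1. Exact series

In a term of Eq. (4), the sum over the ways of joining the lines at a flip is the Cauchy determinant $\det[1/(z_{\rm in}-z_{\rm out})]$. The terms proportional to $e^{-iE_x\tau+iE_y^*t}$ contain:

- any number of lines $2\to3$ and $3\to2$, with weights $\varpi_\sigma\Xi\,e^{-izT}$ and $\varpi_{1-\sigma}\Xi^{-1}e^{iwT}$;
- if $x=1$, the line $2\to1$ at $\zeta$ and the bound-state line leaving flip 1;
- if $y=1$, the line $3\to4$ at $\zeta^*$ and the bound-state line leaving flip 4.

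The bound-state lines are $1\to2$ and $4\to3$ for $S_2$. They are $1\to3$ and $4\to2$ for $S_1$. Cauchy's product formula at flips 2 and 3 yields the Vandermonde factors and the rational part of $\rho$ in Eq. (11).

The prefactors follow from the shortest cycles. A circle has weight $-2\kappa$, and $\operatorname{Res}_\zeta(n/\varphi_1)=-1/[s(\beta-2i\delta')]$. The cycle $1\to2\to1$ thus gives Eq. (9). The weight at $\zeta^*$ in $S_1$ differs from that in $S_2$ by the factor $-(1-n)/n=s(\zeta)^*$. The cycles $1\to3\to2\to1$, $4\to2\to3\to4$, and $1\to3\to4\to2\to1$ then give $B_{10}$, $B_{01}$, and $B_{11}$. This proves Eq. (10).

The series $\mathcal C_0$ is a two-block determinant, and $\mathcal C_{\pm1}$ are such determinants bordered by one row and column. As $T\to\infty$, the blocks have norm $O(T^{-1/2})$ and the borders have norm $O(T^{-3/4})$. Only the lowest nonconstant terms matter to the accuracy of Eq. (13). They follow from

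$$\int_0^\infty\!\sqrt y\,e^{-yT}dy=\frac{\sqrt\pi}{2T^{3/2}},\qquad\int_0^\infty\!\!\int_0^\infty\frac{\sqrt{xy}\,e^{-(x+y)T}}{(x+y)^2}\,dx\,dy=\frac\pi{8T},$$

with relative corrections $O(|z|^{1/2})$ in the weights.

### 2. Low-temperature summation

Put $\alpha=\alpha_0$ and $\xi=e^{-2\pi T/\beta}$. Dominated convergence gives $\Upsilon\to e^{-i\pi\alpha^2}$ and $\Xi(\epsilon_b)\to1$. In the variable $Z'=\beta(z-\mu)/2\pi i$, the upper and lower Matsubara points are $h+\frac12$ and $-p-\frac12$, and $\zeta\to\frac12+\alpha$.

On the real energy axis, $\varphi_1\varphi_{-1}=1-\sin^2\delta/\cos^2\pi Z'$. By the reflection formula, this tends to $G(Z')G(-Z')$, where

$$G(Z')=\frac{\Gamma(\frac12+Z')^2}{\Gamma(\frac12+Z'+\alpha)\,\Gamma(\frac12+Z'-\alpha)} .$$

Since $|\alpha|<\frac12$, $G$ is analytic and nonzero for $\operatorname{Re}Z'\ge0$, and it tends to 1 at infinity. Hence $\Xi\to G(Z')$ above the axis and $\Xi\to1/G(-Z')$ below it.

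We use $k/D_\pm=-e^{\pm i\delta}\sin\delta$ and the Pochhammer symbol $(\cdot)_p$. In units of $2\pi i/\beta$, and apart from the exponentials and rational factors, the Matsubara masses tend to

$$e^{\pm i\pi\alpha}m_p\ \ \text{(below)},\qquad -e^{\mp i\pi\alpha}m_h\ \ \text{(above)},\qquad m_p=\frac{\alpha(1+\alpha)_p(1-\alpha)_p}{p!^2}.$$

The upper signs apply for $\sigma=1$.

The limit may be taken term by term. Rescale $\rho$ by $\beta^{j}$. Since $\ln|\varphi_1|^2=O(e^{-\beta|\epsilon-\mu|})$, the Matsubara masses are bounded uniformly by a power of $1+p$ times $\xi^p$. The imaginary rays lie at distance at least $\mu$ from these points, and their weights gain at most one factor of $\beta$. Their squared coupling to the points is $O(T^{-3/2})$, and to each other $O(T^{-1})$. Their share of the border also tends to zero. The kernels thus converge in Hilbert–Schmidt norm and the borders in $L^2$.

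With $\mathsf u=\alpha_x$ and $\mathsf v=-\alpha_y$, the limit of $\mathcal C_0$ is

$$\sum_{P\ge0}\ \sum_{\substack{p_1>\dots>p_P\ge0\\h_1>\dots>h_P\ge0}}\det\Big[\frac1{p_l+h_{l'}+1}\Big]^2\prod_l\mathsf{uv}\,\xi^{p_l+h_l+1}\frac{(1+\mathsf u)_{p_l}(1+\mathsf v)_{p_l}(1-\mathsf u)_{h_l}(1-\mathsf v)_{h_l}}{p_l!^2\,h_l!^2}=(1-\xi)^{-\mathsf{uv}}.\tag{C1}$$

This identity holds for $|\xi|<1$. It is Cauchy's identity for Schur functions in Frobenius coordinates, or equivalently the normalization of the $z$-measures [17]. Its use for form-factor sums follows Ref. [18].

For $j=1$ we have $\mathsf u=1+\alpha$ and $\mathsf v=-\alpha$. After extracting $e^{-i\pi\alpha}e^{i(\mu+E_b)T}\xi^{1/2}$ from $B_{10}\mathcal C_1$, each lower point carries $\mathsf{uv}\,\xi^{p+1}(1+\mathsf u)_p(1+\mathsf v)_p/p!^2$. Each upper point carries $\xi^h(1-\mathsf u)_h(1-\mathsf v)_h/h!^2$.

Shift $p\to p+1$ and $h\to h-1$. If $h=0$ was present, delete that point, and otherwise add $p=0$. This bijection maps the series term by term onto Eq. (C1) with parameters $\mathsf u-1$ and $\mathsf v-1$. Its sum is $(1-\xi)^{\alpha(1+\alpha)}$.

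The Matsubara part of $\mathcal C_{-1}$ is the complex conjugate of that of $\mathcal C_1$. Inserting these limits and $s(\zeta)\to e^{2\pi i\alpha}$ into Eq. (10) proves Theorem 3.
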